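\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\partial}
\newcommand{\f}{f|_{\p M}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rank}{rank}

\title[Four Vertices of Locally Convex Disks]{A Short Proof of the Four Vertex Theorem\\ for Locally Convex Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ghomi's theorem that the boundary torsion of a locally convex disk, which is nowhere flat along its boundary, either vanishes identically or changes sign at least $4$ times. We also obtain his Bose type inequality for maximal caps. No interior regularity is assumed. The proof needs neither van Heijenoort's theorem nor a convergence theory for caps, and uses only elementary convexity and standard topology.
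\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Must the boundary of a positively curved disk in $\R^3$ have four \emph{vertices}, that is, four zeros of torsion? Rosenberg \cite{rosenberg} raised this question in connection with Yau's problem of describing the curves which span such disks \cite[\#26]{yau}. Ghomi \cite{ghomi} answered it affirmatively, for a much larger class of surfaces, in a paper of sixty pages. Our aim is to give a short and self-contained proof of his theorem.

Let $M$ be a closed topological disk. A continuous map $f\colon M\to\R^3$ is a \emph{locally convex immersion} if it embeds some neighborhood of each point in the boundary of a convex body. It is \emph{locally nonflat} along $\p M$ if it maps no neighborhood of a boundary point into a plane. A function on $\p M$ \emph{changes sign $k$ times} if it is alternately positive and negative at $k$ points in cyclic order.

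\begin{thm}[Main Theorem, First Version; Ghomi \cite{ghomi}]\label{thm:main}
Let $f\colon M\to\R^3$ be a locally convex immersion which is locally nonflat along $\p M$, and let $\f$ be a regular $\C^3$ curve with nowhere vanishing curvature. If the torsion $\tau$ of $\f$ is not identically zero, then it changes sign $4$ times.
\end{thm}

We also prove the full version of this result, Theorem \ref{thm:main2}, which estimates the number of sign changes in terms of the maximal convex caps of $M$.

Our plan is the one Ghomi adapted from H. Kneser \cite{hkneser}, Bose \cite{bose}, and Umehara \cite{umehara}. One rotates a plane about a tangent line of the boundary until it cuts off the largest possible cap, and studies the partition of $\p M$ by these caps. From \cite{ghomi} we also take, in condensed form and with proofs, the treatment of degenerate caps (Proposition \ref{prop:flat}), the boundary frame (Lemma \ref{lem:frame}), and the computation of torsion (Lemma \ref{lem:torsion}). The simplification comes from three observations.

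First, \emph{only embedded pieces of the surface need to be considered}. The technical core of \cite{ghomi} is its Section 4, which shows that a piece of $M$ cut off by a plane is embedded and convex. That is derived from van Heijenoort's theorem on complete locally convex surfaces \cite{vH}, a projective transformation, and a convergence theorem for caps, which in turn rests on Blaschke selection and an estimate for Gromov's distortion. We use none of these. During the rotation, a new piece either lies near an earlier cap or has each of its paths in an earlier cap. In both cases $f$ is automatically injective on it.

Second, \emph{one tilting argument suffices}. We bound the angle of every cap by the angle of the osculating plane. A single perturbation then shows that a maximal cap exists at each boundary point and that, when its contact with $\p M$ is connected, it is cut off by the osculating plane on the side of the binormal. These matters are treated separately in \cite[Secs.\ 5.2, 6.2, 6.3]{ghomi}.

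Third, \emph{a plane cuts the rim of a cap into at most two pieces}. This instance of Banchoff's two-piece property \cite{banchoff} shows that maximal caps do not cross, whatever their type or dimension.

Theorem \ref{thm:main} descends from the four vertex theorem of Mukhopadhyaya \cite{mukhopadhyaya} and A. Kneser \cite{akneser}. Its nearest predecessors are the results of Pinkall \cite{pinkall} on planar curves which bound immersed surfaces, and of Sedykh \cite{sedykh} on convex space curves; see also \cite{TU}. A later paper of Ghomi \cite{ghomi2} gives a short proof of another extension of Sedykh's theorem. It requires the curve to be simple and star-shaped, and so does not cover Theorem \ref{thm:main}, of which we know no earlier proof other than \cite{ghomi}.

\section{Preliminaries}

\subsection{Nested partitions}
Consider a partition of a circle into at least two closed sets, called \emph{parts}. The components of the complement of a part are its \emph{gaps}. The partition is \emph{nested} if each part lies in a single gap of every other part. The \emph{rank} of a part is its number of components, and parts of rank $1$ are \emph{singular}. Let $\mathcal S$ be the number of singular parts, and set
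$$
\mathcal T:=\sum_{\rank(P)\geq 3}\big(\rank(P)-2\big).
$$
Either quantity may be infinite. The next lemma goes back to H. Kneser and Bose; compare \cite{umehara} and \cite[Sec.\ 2.1]{ghomi}.

\begin{lem}\label{lem:bose}
In a nested partition every gap contains a singular part, and $\mathcal S\geq\mathcal T+2$.
\end{lem}
\begin{proof}
Suppose that a gap $I_0$ contains no singular part. The part through its midpoint lies in $I_0$ and is disconnected. So it has a gap $I_1$, at most half as long as $I_0$, with $\cl(I_1)\subset I_0$. Repeating this, we obtain gaps $I_k$ which shrink to a point. The part through that point lies in every $I_k$ and is therefore singular, a contradiction. In particular there is a singular part, and its gap contains another. So $\mathcal S\geq2$.

Now take finitely many parts $P_i$ of rank at least $3$, choose $r_i\geq 3$ points from distinct components of $P_i$, and span a convex polygon on them. These polygons are disjoint, by nestedness. Removing them from the round disk leaves $m=1+\sum(r_i-1)$ regions, and each of their sides borders one region. If $\ell$ regions border just one side, then $\sum r_i\geq 2m-\ell$, that is, $\ell\geq 2+\sum(r_i-2)$. Each of these $\ell$ regions meets the circle in an arc joining distinct components of some $P_i$. This arc contains a gap, and hence a singular part. So $\mathcal S\geq \ell$, and we take the supremum over all choices.
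\end{proof}

\subsection{Notation and terminology}
Henceforth $f$ is as in Theorem \ref{thm:main}, and $T$, $N$, $B$, $\kappa$ denote the Frenet frame and curvature of $\f$. The letter $h$ stands for a nonconstant affine function on $\R^3$, $H$ for its zero plane, and $H^+$ for the half-space where it is nonnegative. We write $h$ for $h\circ f$ as well, so that $\{h\geq0\}$, for instance, is a subset of $M$. Local extrema need not be strict.

\subsubsection{Convex neighborhoods}
A \emph{convex neighborhood} $(U,K)$ of $x\in M$ consists of an open set $U\ni x$ and a convex body $K$ such that $f$ embeds $\cl(U)$ in $\p K$. We identify $U$ with $f(U)$, and use two facts repeatedly.
\begin{enumerate}
\item[(N1)] By invariance of domain, $U-\p M$ is open in $\p K$. If $O$ is a small open ball about $x$, then $U\cap O$ is closed in $O$. So a connected subset of $\p K\cap O$ which avoids $U\cap\p M$ either lies in $U$ or is disjoint from $U$.
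\item[(N2)] If $H$ meets $\inte(K)$, then radial projection from a point of $H\cap\inte(K)$ identifies $\p K$ with a sphere, with $h>0$ on one open hemisphere and $h<0$ on the other. So a zero of $h$ in $U-\p M$ is a local extremum if and only if $H$ supports $K$.
\end{enumerate}

\subsubsection{Caps}
A \emph{cap of $h$} is a nonempty connected set $C$, open and closed in $\{h\geq0\}$, such that $f$ is injective on $C$ and one of the following holds:
\begin{enumerate}
\item[(i)] $f(C)$ is a convex subset of $H$;
\item[(ii)] $f(C)=\cl(\p K_C-H)$, where $K_C\subset H^+$ is a convex body whose \emph{base} $K_C\cap H$ is two-dimensional.
\end{enumerate}
The cap is \emph{degenerate} in case (i) and \emph{nondegenerate} in case (ii). These are the same caps as in \cite{ghomi}; see Note \ref{note:def}. The \emph{rim} of $C$ is $C\cap\{h=0\}$. Its image is a convex set or a closed convex planar curve, and it contains $C\cap\p M$ by invariance of domain. A cap is \emph{maximal} if it lies in no other cap, and \emph{singular} if $C\cap\p M$ is nonempty and connected.

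\section{Degenerate Caps}

Let $E_h$ be the set of points of $\inte(M)$ where $h$ vanishes and has a local extremum. In this section we prove:

\begin{prop}\label{prop:flat}
A component $A$ of $\{h=0\}$ which meets $\cl(E_h)$ is a degenerate cap of $h$ or of $-h$.
\end{prop}

We need a form of the Tietze--Nakajima theorem, whose usual proof we recall; compare \cite{BK}.

\begin{lem}\label{lem:TN}
Let $A$ be a compact connected metrizable space, and let $g\colon A\to\R^3$ map a neighborhood of each point homeomorphically onto a convex set. Then $g$ is injective and $g(A)$ is convex.
\end{lem}
\begin{proof}
Measure paths in $A$ by the lengths of their images. The resulting distance agrees locally with the Euclidean distance between images, and makes $A$ a compact length space. So any two distinct points are joined by a shortest path. Its image is locally straight, and hence is a segment of positive length.
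\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Let $(U,K)$ be a convex neighborhood of a point $y\in\cl(E_h)$. By (N2), $H$ supports $K$. So $F:=K\cap H$ is a convex subset of $\p K$, and $(F\cap U)-\p M\subset E_h$. For a small open ball $O$ about $y$, the set $Z:=F\cap U\cap O$ is a neighborhood of $y$ in $\{h=0\}$. We claim that $Z$ is convex and lies in $\cl(E_h)$.

If $\dim F=2$, then the relative interior $F^\circ$ is open in $\p K$, and so avoids $U\cap\p M$ by nonflatness. The open subset $(U\cap O)-\p M$ of $\p K$ contains a point of $E_h$, so it meets $F$, and therefore $F^\circ$. By (N1), $F^\circ\cap O\subset E_h$ and $Z=F\cap O$. If $\dim F\leq1$, then $(F\cap O)-\{y\}$ avoids $U\cap\p M$ for small $O$, because $\kappa\neq0$. This set consists of at most two intervals issuing from $y$, and by (N1) each of them lies in $E_h$ or is disjoint from $U$. The claim follows in both cases.

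Thus $\cl(E_h)$ is open and closed in $\{h=0\}$, and contains $A$. By the claim and Lemma \ref{lem:TN}, $A$ is open in $\{h=0\}$ and $f$ embeds it onto a convex set. Near each $y\in A$ we have $h\leq0$ or $h\geq0$, since $H$ supports $K$. By nonflatness and invariance of domain, both hold exactly when $f(y)$ is interior to $f(A)$ in $H$. The other points of $A$ form a point, an arc, or a circle, and the sign of $h$ near them is locally constant, hence constant. So one of the inequalities holds on a whole neighborhood of $A$, as required.
\end{proof}

\section{Nondegenerate Caps}

All the nondegenerate caps that we construct will come from the following criterion.

\begin{prop}\label{prop:cap}
Let $X$ be a component of $\{h>0\}$ which is disjoint from $\p M$, and on which $f$ is injective. Then $\cl(X)$ is a nondegenerate cap of $h$.
\end{prop}

We first describe $X$, and then its frontier.

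\begin{lem}\label{lem:body}
There is a convex body $K_X\subset H^+$ such that $f$ maps $X$ homeomorphically onto $\p K_X-H$.
\end{lem}
\begin{proof}
The sets $X\cap\{h\geq\epsilon\}$, $\epsilon>0$, are compact. So $f$ embeds $X$ as a bounded connected surface $\Sigma$, without boundary, which is a closed subset of $\inte(H^+)\simeq\R^3$. By the Jordan--Brouwer theorem, $\Sigma$ divides $\inte(H^+)$ into two components and is the frontier of each. One of these sides, the \emph{inside} $\Omega$, is bounded. Near any point of $\Sigma$ at least one side is convex, and both are exactly when $\Sigma$ is planar there. So the sets $\Sigma_{\rm in}$, $\Sigma_{\rm out}\subset\Sigma$ where the inside, respectively the outside, fails to be locally convex are disjoint and closed in $\Sigma$.

For small $\epsilon>0$, the maximum of $h+\epsilon\|\cdot\|^2$ on $\cl(\Sigma)$ is attained in $\Sigma$. Such a point lies on the boundary of a ball which contains $\Sigma$, and hence $\Omega$. So it belongs to $\Sigma_{\rm out}$.

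Suppose that $\Sigma_{\rm in}$ is also nonempty. Then some path $c$ in $\Sigma$ joins $\Sigma_{\rm out}$ to $\Sigma_{\rm in}$ and meets these sets only at its ends. Since $\Sigma$ is planar near the other points of $c$, the path lies in the zero plane of an affine function $g$, and in $\cl(E_g)$. By Proposition \ref{prop:flat} we may assume that $g\leq0$ on $\Sigma$ near $c$. So the translates $c+t\nabla g$, for small $t>0$, all lie in the same side of $\Sigma$. At either end of $c$ the surface is not planar, so by (N2) we have $g\leq0$ on its convex side near that end. Hence the side containing the translates is the nonconvex one at both ends, which is absurd.

So $\Sigma_{\rm in}=\emptyset$. By Lemma \ref{lem:TN}, the part of $\cl(\Omega)$ where $h\geq\epsilon$ then has convex components. Any two points of $\Omega$ lie in one such component when $\epsilon$ is small. Thus $K_X:=\cl(\Omega)$ is convex.
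\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cap}]
Let $R:=\cl(X)-X$ and $D:=K_X\cap H$. Then $R$ is a nonempty subset of $\{h=0\}$, and $f(R)$ is the frontier of $D$ in $H$. By Lemma \ref{lem:body}, $X\cap\{h<\epsilon\}$ is an annulus for small $\epsilon$. Being the intersection of the closures of these nested annuli, $R$ is connected.

We claim that $R\cap E_h=\emptyset$. Otherwise $R$ lies in a degenerate cap $A$ of $\pm h$, by Proposition \ref{prop:flat}. Then $f(A)\supset D$ by convexity. So $f$ is injective on the compact set $X\cup A$, and the image of this set contains $\p K_X$. This embeds a sphere in the disk $M$, which is impossible.

Next let $(U,K)$ be a convex neighborhood of a point $y\in R$, with $U-\p M$ connected. We claim that, near $y$, the set $\{h\geq0\}$ coincides with $\cl(X)$, and $R$ is an open arc.

If $H$ meets $\inte(K)$, then by (N2) it divides a small disk about $y$ in $\p K$ into two half-disks. By (N1), $X\cap U$ is open and closed in the half where $h>0$. Since $y\in\cl(X)$, it fills that half, and the claim follows. If $H$ supports $K$, then $R\cap U\subset\p M$, because $R\cap E_h=\emptyset$. So $U-\p M$ meets $X$ but not its frontier, and therefore lies in $X$. Then $U\subset\cl(X)$ and $R\cap U=\p M\cap U$, so the claim holds again.

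Thus $\cl(X)$ is open in $\{h\geq0\}$. Moreover every point of $f(R)$ is interior to an arc in $f(R)$, so $D$ is neither a point nor a segment. Hence $f(\cl(X))$ is a closed disk with interior $f(X)$. Each $w\in f(R)$ has a decreasing base of neighborhoods $O_i$ in this disk with $O_i\cap f(X)$ connected. The preimage of $w$ in $\cl(X)$ is the intersection of the nested continua $\cl(X\cap f^{-1}(O_i))$, and so is connected. As $f$ is locally injective, this preimage is a single point. So $f$ is injective on $\cl(X)$.
\end{proof}

\begin{note}\label{note:def}
In \cite{ghomi} openness in $\{h\geq0\}$ is required only of degenerate caps. For the others it is automatic: the interior of such a cap is open in $\inte(M)$ by invariance of domain, and closed in $\{h>0\}$, so Proposition \ref{prop:cap} applies to it.
\end{note}

\section{Maximal Caps}

This section contains the main step of the proof:

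\begin{thm}\label{thm:max}
Every $p\in\p M$ lies in a cap $C_p$ which contains all caps through $p$. Further, $\p M$ may be oriented so that, whenever $C_p$ is singular, it is a cap of the function $\langle\,\cdot-f(p),B(p)\rangle$.
\end{thm}

\subsection{The boundary frame}
Fix $p\in\p M$ and a convex neighborhood $(U,K)$ of $p$. Take $f(p)$ as the origin, and let $L$ be the tangent line of $\f$ there. The \emph{tangent cone} of a set consists of the limits of $\lambda_ix_i$, where $\lambda_i\geq0$ and $x_i\to0$ within the set.

\begin{lem}\label{lem:frame}
There are orthonormal vectors $\nu$, $n$ orthogonal to $L$ such that:
\begin{enumerate}
\item[(i)] the tangent cone of $U$ is the half-plane $L_0:=L+[0,\infty)\nu$;
\item[(ii)] $\langle\,\cdot\,,n\rangle\leq0$ on $K$;
\item[(iii)] any arc in $\p K$ which leaves $p$ in a direction of $L_0-L$ runs initially in $U-\p M$, and there is such an arc with direction $\nu$.
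\end{enumerate}
For one orientation of $\p M$ we have $T\times\nu=n$ at every point.
\end{lem}
\begin{proof}
The tangent cone of $K$ is convex, has interior points, and contains $L$ in its boundary. So this boundary, which is the tangent cone of $\p K$, consists of two half-planes with edge $L$. Choose $e$ with $-e\in\inte(K)$ as the vertical direction. Near $p$, $\p K$ is the graph of a concave Lipschitz function on $e^\perp$, and its tangent cone is the graph of the directional derivative. The curve $U\cap\p M$ projects to a regular $\C^1$ arc. By (N1), and since $p\in\p M$, the set $U$ is locally the graph over exactly one side of this arc. Let $L_0$ be the half-plane over that side, and $n$ be the outward normal of the support plane of $K$ containing $L_0$. This gives (i)--(iii), where the last arc is the graph over the projection of the ray $[0,\infty)\nu$.

By (i), (ii), and nonflatness, $\nu$ and $n$ do not depend on $(U,K)$. The same $K$ and $e$ serve for all boundary points near $p$. At these points $\langle n,e\rangle>0$, so $\det(T,\nu,n)$ has the sign of $\det(T,\nu,e)$. This sign records whether $U$ projects to the left or to the right of the arc. So it is locally constant, and hence constant, on $\p M$.
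\end{proof}

We keep this orientation from now on.

\subsection{Angles}
For $0\leq\theta\leq\pi$ set
$$
h_\theta:=\langle\,\cdot\,,\cos\theta\,n+\sin\theta\,\nu\rangle,\qquad
\nu_\theta:=\cos\theta\,\nu-\sin\theta\,n .
$$
Let $L_\theta:=L+[0,\infty)\nu_\theta$, let $W_\theta$ be the wedge $\bigcup_{0\leq t\leq\theta}L_t$, and let $C(\theta)$ be the component of $\{h_\theta\geq0\}$ which contains $p$. Since $h_\beta(\nu_\theta)=\sin(\beta-\theta)$,
\begin{equation}\label{eq:wedge}
h_\beta\geq0\ \text{ on }W_\theta\quad\text{for }\theta\leq\beta\leq\pi.
\end{equation}
As $h_0\leq0$ on $U$, we have $\langle N,n\rangle\leq0$. So $N=\nu_\alpha$ for some $\alpha\in[0,\pi]$. Our choice of orientation gives $B=T\times\nu_\alpha=\cos\alpha\,n+\sin\alpha\,\nu$, that is,
\begin{equation}\label{eq:B}
h_\alpha=\langle\,\cdot\,,B\rangle.
\end{equation}
If $\gamma(s)$ parametrizes $\f$ by arclength from $p$, then
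\begin{equation}\label{eq:taylor}
h_\theta(\gamma(s))=\tfrac12\kappa\sin(\theta-\alpha)\,s^2+o(s^2).
\end{equation}

\begin{lem}\label{lem:start}
Either $C(0)$ is a degenerate cap of $h_0$, or else $\alpha=\pi$ and $h_0<0$ at all points of $\inte(M)$ near $p$.
\end{lem}
\begin{proof}
If zeros of $h_0$ in $\inte(M)$ accumulate at $p$, then $p\in\cl(E_{h_0})$. By Proposition \ref{prop:flat}, $p$ lies in a degenerate cap of $h_0$ or of $-h_0$. The latter would force $h_0\equiv0$ near $p$. So it is a cap of $h_0$, and equals $C(0)$.

Suppose then that $h_0<0$ on $\inte(M)$ near $p$, and that $\alpha<\pi$. It suffices to show that $h_0<0$ on $\p M-\{p\}$ near $p$, for then $C(0)=\{p\}$ is a cap. If $\alpha>0$, this follows from \eqref{eq:taylor}. If $\alpha=0$, then $N=\nu$, so a zero $q\in\p M-\{p\}$ close to $p$ would lie in $L_0-L$. The chord $pq$ lies in $K$ and in a support plane, hence in $\p K$. By Lemma \ref{lem:frame}(iii) it would contain interior zeros of $h_0$ arbitrarily close to $p$, contrary to our assumption.
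\end{proof}

\begin{lem}\label{lem:angle}
Let $C$ be a cap of $h$ which contains $p$. If $C$ is degenerate, then $f(C)\subset W_0$. Otherwise there is $\theta\in(0,\alpha]$ such that $h$ is a positive multiple of $h_\theta$, $C=C(\theta)$, and $f(C)\subset W_\theta$.
\end{lem}
\begin{proof}
The tangent cone of $f(C)$ lies in $L_0=W_0$. A convex set lies in its tangent cone, which settles the degenerate case.

In the other case, the base of $K_C$ lies in a half-plane $L'\subset H$ whose edge passes through the origin. The tangent cone $Q$ of $K_C$ then satisfies $\p Q\subset L_0\cup L'$. On the unit sphere, $\p Q$ traces a simple closed curve, while $L_0$ and $L'$ trace great semicircles. So these semicircles have the same ends, and $\p Q=L_0\cup L'$. Hence $Q$ is a wedge $W_\theta$ with $0<\theta\leq\pi$, or the mirror image of one in the plane $n^\perp$. In the second case $h_0\geq0$ on $C$. Then $C\subset C(0)$, which contradicts both alternatives of Lemma \ref{lem:start}. So $f(C)\subset Q=W_\theta$ and $L'=L_\theta$. It follows that $h$ is a positive multiple of $h_\theta$, and $C=C(\theta)$.

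Since $C$ is open in $\{h_\theta\geq0\}$ and $C\cap\p M$ lies in the rim, $h_\theta\leq0$ on $\p M$ near $p$. If $\theta<\pi$, then \eqref{eq:taylor} gives $\theta\leq\alpha$. If $\theta=\pi$, then $C$ contains a neighborhood of $p$, because $h_\pi=-h_0\geq0$ on $U$. So $\gamma(s)\in L'=L_\pi$ for small $s$. Thus $N=\nu_\pi$, and $\alpha=\pi$.
\end{proof}

\subsection{Rotating the plane}
We can now construct $C_p$.

\begin{proof}[Proof of Theorem \ref{thm:max}]
Let $\Theta$ be the set of $\theta\in(0,\pi]$ for which $C(\theta)$ is a nondegenerate cap of $h_\theta$, and put
$$
\omega:=\sup\big(\Theta\cup\{0\}\big),\qquad C_p:=C(\omega).
$$
By Lemma \ref{lem:angle}, $\omega\leq\alpha$, and $f$ maps every cap through $p$ into $W_\omega$. By \eqref{eq:wedge}, all these caps lie in $C_p$; likewise the caps $C(\theta)$, $\theta\in\Theta$, increase with $\theta$. In view of \eqref{eq:B}, it remains to show that $C_p$ is a cap of $h_\omega$, and that $\omega=\alpha$ when it is singular.

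(\emph{Step 1: passing to the limit.}) We show that $\omega\in\Theta$ if $\omega>0$. Take $\theta_0\in\Theta$. Since $f(C(\theta_0))$ is not planar, there is $x\in C(\theta_0)\subset C_p$ with $h_\omega(x)>0$. Let $X$ be the component of $\{h_\omega>0\}$ containing $x$, and $c$ be any path in $X$ through $x$. For $\theta\in\Theta\cap[\theta_0,\omega]$ close enough to $\omega$, we have $h_\theta>0$ on $c$. Since $x\in C(\theta)$, the path lies in the cap $C(\theta)$ and avoids its rim. Thus $c$ avoids $\p M$, and $f$ is injective on its trace. As $c$ may pass through any two points of $X$, the same holds for $X$. By Proposition \ref{prop:cap}, $\cl(X)$ is a nondegenerate cap of $h_\omega$. It contains $x$, and so equals $C_p$.

(\emph{Step 2: tilting.}) Suppose that $\omega<\alpha$, and fix $\beta\in(\omega,\alpha)$. By \eqref{eq:taylor} there is an open arc $J\subset\p M$ about $p$ with $h_\beta<0$ on $J-\{p\}$. For a compact neighborhood $V$ of $p$, let $Y$ be the union of $V\cap\p M$ and the frontier of $V$ in $M$. We claim that no $V$ has the following property:
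\begin{equation}\label{eq:V}
f|_V\text{ is injective},\qquad h_\omega\leq0\text{ on }Y,\qquad h_\omega<0\text{ on }Y-J.
\end{equation}
Otherwise, since $Y-J$ is compact, $h_\omega+\epsilon h_\beta\leq0$ on $Y$ for some $\epsilon>0$. This function is a positive multiple of $h_\theta$ for some $\theta\in(\omega,\beta)$. As $h_\theta(\nu)>0$, the arc with direction $\nu$ in Lemma \ref{lem:frame}(iii) runs initially in a component $X$ of $\{h_\theta>0\}$. This component avoids $Y$, and so lies in $V-\p M$. By Proposition \ref{prop:cap}, $\cl(X)$ is a nondegenerate cap of $h_\theta$ through $p$. So $\theta\in\Theta$, although $\theta>\omega$. This proves the claim.

(\emph{Step 3: conclusion.}) If $C_p$ were not a cap of $h_\omega$, then $\omega=0$ by Step 1, and the second alternative of Lemma \ref{lem:start} would hold. Then $\omega<\alpha$, and any small compact neighborhood of $p$ would satisfy \eqref{eq:V}. So $C_p$ is a cap of $h_\omega$.

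Finally suppose that $C_p$ is singular and $\omega<\alpha$. By \eqref{eq:wedge}, $h_\beta\geq0$ on $C_p$, so $C_p\cap J=\{p\}$. Being connected, $C_p\cap\p M$ equals $\{p\}$. Since $f$ is locally injective, and injective on the compact set $C_p$, it is injective on a small compact neighborhood $V$ of $C_p$. By the definition of a cap we may assume that $h_\omega<0$ on $V-C_p$. Then $V$ satisfies \eqref{eq:V}, which is again impossible.
\end{proof}

\section{Proof of the Main Theorem}

Assume that $\tau\not\equiv0$. By Theorem \ref{thm:max}, $C_p$ is the only maximal cap through $p$. So the closed sets $C_p\cap\p M$ form a partition $\mathcal P$ of $\p M$. Each of them has planar image, so there are at least two. Let $\mathcal S$ and $\mathcal T$ be the quantities attached to $\mathcal P$ in Section 2.1; thus $\mathcal S$ counts the singular maximal caps. Let $\mathcal V$ be the number of sign changes of $\tau$.

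\subsection{Nestedness}
Here we use the two-piece property of rims.

\begin{lem}\label{lem:nested}
The partition $\mathcal P$ is nested.
\end{lem}
\begin{proof}
Let $C$ and $C'$ be distinct maximal caps which meet $\p M$. Let $R$ be the rim of $C$, and let $C'$ be a cap of $h$. Since $f$ embeds $R$ as a convex set or a convex planar curve, each of $R\cap\{h\geq0\}$ and $R\cap\{h<0\}$ is path connected or empty. The former therefore lies in $C'$ or is disjoint from it. So $R-C'$ equals $R\cap\{h<0\}$ or $R$, and is path connected.

Now $R-C'$ contains $C\cap\p M$. If two points of $C\cap\p M$ lay in different gaps of $C'\cap\p M$, then two points of $C'$ would separate them on $\p M$. We could join the first pair in $R-C'$ and the second in $C'$. But in a disk two such paths must meet.
\end{proof}

\subsection{Sign of torsion}
It remains to see that all singular caps produce sign changes in the same direction.

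\begin{lem}\label{lem:torsion}
Let $[a,b]$ be a singular part of $\mathcal P$, where possibly $a=b$. Then $\tau>0$ at points preceding $a$ and arbitrarily close to it, and $\tau<0$ at points following $b$ and arbitrarily close to it.
\end{lem}
\begin{proof}
In the coordinates given by the Frenet frame at $b$, write the curve as $(t,y(t),z(t))$. Then $y''>0$ near $0$, $z(0)=z'(0)=z''(0)=0$, and $\tau$ has the sign of
$$
y''z'''-z''y'''=(y'')^2\,w',\qquad\text{where } w:=z''/y''.
$$
By Theorem \ref{thm:max}, $C_b$ is a cap of the third coordinate. For small $t>0$ the corresponding boundary point is near $C_b$ but not in it, so $z(t)<0$. By Taylor's theorem $w(t_1)<0$ for some $t_1\in(0,t)$. Since $w(0)=0$, we have $w'<0$ somewhere in $(0,t_1)$. In the same way, using the frame at $a$, we have $z(t)<0$ for small $t<0$. So $w(t_1)<0$ for some $t_1\in(t,0)$, and $w'>0$ somewhere in $(t_1,0)$.
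\end{proof}

We now obtain the refined statement, which contains Theorem \ref{thm:main}.

\begin{thm}[Main Theorem, Full Version; Ghomi \cite{ghomi}]\label{thm:main2}
Let $f$ be as in Theorem \ref{thm:main}, with $\tau\not\equiv0$. If $C$ is a maximal cap and $I$ is a component of $\p M-C$, then $C_p$ is singular for some $p\in I$, and $\tau$ takes both signs in $I$. Moreover,
$$
\mathcal V\geq2\mathcal S\geq2(\mathcal T+2)\geq4.
$$
\end{thm}
\begin{proof}
By Lemmas \ref{lem:nested} and \ref{lem:bose}, $\mathcal S\geq\mathcal T+2$, and $I$, which is a gap or all of $\p M$, contains a singular part. Since $I$ is open, Lemma \ref{lem:torsion} shows that $\tau$ takes both signs there. Finally, any $k$ singular parts lie in $k$ disjoint open arcs. By Lemma \ref{lem:torsion}, each arc contains a point with $\tau>0$ followed by a point with $\tau<0$. So $\mathcal V\geq2k$, and hence $\mathcal V\geq2\mathcal S$.
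\end{proof}

\end{document}
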